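\documentclass[final]{svjour2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\F}{{\cal F}}
\newcommand{\A}{{\cal A}}

\begin{document}

\title{Nonequilibrium Free Energies of the First and Second Kind: Two-Sided Bounds and Fluctuating Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Nonequilibrium Free Energies}
\institute{}
\maketitle

\begin{abstract}
We relate the nonequilibrium free energy of macroscopic fluctuation theory to the local free energy of the GENERIC framework, beyond the Gaussian approximation and without integrability. For one-dimensional diffusive systems with a finite maximum density and with arbitrary equation of state, mobility, reservoirs and constant field, we prove explicit upper and lower bounds for fluctuations of any size. Both bounds have the form known from the exclusion process. They differ only in one coupling constant, which takes the extreme values of a curvature of the mobility. The bounds coincide for the solvable models. For Brownian hard rods, they fix the coupling constant up to the difference of the reservoir packing fractions. For constant diffusivity and convex or concave mobility, we also obtain an exact representation in terms of a fluctuating chemical potential, valid in any dimension for time-dependent and flow-driven systems.
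\end{abstract}

\section{Introduction}
It is commonly expected that the free energy governing large fluctuations in a nonequilibrium steady state can be written down only for a few integrable models, and that all other materials must be left to perturbation theory or to the computer. Among the exact results, we recall the solution of the simple exclusion process by Derrida, Lebowitz and Speer (2001) \cite{DLS}, its macroscopic derivation by Bertini \emph{et al.} (2002--2003) \cite{B02,B03}, the inclusion of a field by Enaud and Derrida (2004) \cite{ED} and by Bertini \emph{et al.} (2009--2010) \cite{BGLandim,B10}, and the work on heat conduction by Bertini, Gabrielli and Lebowitz (2005) \cite{BGL}. All these nonlocal formulas require a constant diffusivity and a quadratic mobility. For general transport coefficients, Bodineau and Derrida (2025) \cite{BD} and Saha and Sadhu (2025) \cite{SS} have developed expansions for weak driving. Even Brownian hard rods, solved on the infinite line by Jangid \emph{et al.} (2026) \cite{Jangid}, lie outside the known solvable classes when they are driven by reservoirs \cite{SS}.

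\"Ottinger \cite{O} has compared this free energy of the ``second kind,'' which describes fluctuations, with the local free energy of the ``first kind,'' which generates the evolution of averages in the GENERIC framework. He attributed their difference to the boundary conditions, and he showed that the local free energy, supplemented by thermal noise, reproduces the Gaussian long range correlations of the one-dimensional exclusion process. Later work has clarified the structural relations between the two approaches \cite{KLMP,RS,MMN}. To our knowledge, it has remained open how much the two free energies differ for a general material far from equilibrium, and how this difference depends on the transport coefficients.

We offer three answers. First, in one dimension, the free energy of the second kind lies between two explicit functionals, each built from the free energy of the first kind and one additional term. Neither the driving nor the fluctuation has to be small. Second, the strength of the additional term is controlled by a single material function, a curvature of the mobility. The known exact solutions correspond to constant curvature. Third, for constant diffusivity, the representation of the free energy as an envelope of local free energies does not need integrability or one dimension. Convexity or concavity of the mobility is enough.

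After defining the system (Sec.~\ref{secsys}) and its fluctuations (Sec.~\ref{secMFT}), we state the bounds (Sec.~\ref{secres}), prove them (Sec.~\ref{secproof}), and evaluate them in examples (Sec.~\ref{secex}). Time-dependent and flow-driven systems are treated in Sec.~\ref{secflow}. The scope of the results is discussed in Sec.~\ref{secsum}.

\section{Driven Diffusive System}\label{secsys}
We consider an isothermal system on the interval $[0,1]$ and measure energies in thermal units. The subscripts $x$, $y$, $s$, $t$ denote partial derivatives. The density ranges over $I=(0,\rho_{\rm c})$ with $\rho_{\rm c}<\infty$, as for the hard spheres and the exclusion process of \cite{O}.

The building blocks of GENERIC are a free energy density $f$ and the friction operator $-\partial_x\chi\,\partial_x$. We assume that $f$ and the mobility $\chi$ are smooth on $I$, that $f''>0$ and $\chi>0$, and that the chemical potential $\mu=f'$ maps $I$ onto the real line. No growth conditions are imposed. The diffusivity is $D=\chi f''$, and $u$ denotes a primitive of $D$. In a constant field $E$, the average flux is
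\begin{equation}\label{flux}
 j^\circ=-u(\rho)_x+\chi(\rho)E=-\chi(\rho)\,[\mu(\rho)_x-E].
\end{equation}
Reservoirs fix the densities $\rho_0<\rho_1$ at the end points, with chemical potentials $\mu_0$ and $\mu_1=\mu_0+\Delta\mu$. We assume $E\ne\Delta\mu$. The case $\rho_0>\rho_1$ follows by reflection. For $\Delta\mu=0$ or $E=\Delta\mu$, the free energy is known to be local \cite{B09,SS}.

The steady state $\bar\rho$, with flux $\bar\jmath$ and chemical potential $\bar\mu$, satisfies the autonomous equation $\bar\mu_x=E-\bar\jmath/\chi$, so that $\bar\mu_x>0$. It exists and is unique because the left-hand side of
\[
 \int_{\mu_0}^{\mu_1}\frac{d\mu}{E-\bar\jmath/\chi}=1
\]
increases from zero to infinity as $\bar\jmath$ runs from $-\infty$ to the minimum of $E\chi$ on $[\rho_0,\rho_1]$. Since $E\ne\Delta\mu$, we have $\bar\jmath\ne0$.

A generalized canonical ensemble is specified by a field $\varphi$ of Lagrange multipliers. We always write $\theta$ for the associated density, $\mu(\theta)=\varphi$. With the notation $h(a|b)=h(a)-h(b)-h'(b)(a-b)$ for any function $h$, the free energy of a fluctuation $\rho$ in this ensemble is \cite{O}
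\begin{equation}\label{Fcan}
 F(\rho|\varphi)=\int_0^1 f(\rho|\theta)\,dx .
\end{equation}
The prediction of thermodynamics of the first kind is $F(\rho|\bar\mu)$.

\section{Macroscopic Fluctuation Theory}\label{secMFT}
By a \emph{profile} we mean a measurable function on $[0,1]$ with values in a compact subset of $I$. A \emph{path} is a pair $(\rho,j)$ on a finite time interval such that $\rho$ takes values in a compact subset of $I$, $\rho-\bar\rho\in L^2(dt;H^1_0)$, $j$ is square integrable, and $\rho_t+j_x=0$. The density is then continuous in time with values in $L^2$. The action of a path is \cite{B02,B15}
\begin{equation}\label{action}
 \A=\iint\frac{(j-j^\circ)^2}{4\chi(\rho)}\,dx\,dt ,
\end{equation}
and the nonequilibrium free energy, or quasi-potential, of a profile is
\begin{equation}\label{QP}
 \F(\rho)=\inf\{\A:\ \text{paths of any duration from $\bar\rho$ to $\rho$}\}.
\end{equation}
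Formally, Eq.~(\ref{action}) is also the weak noise action of the Fokker-Planck equation of \cite{O}. We take Eq.~(\ref{QP}) as the definition of the free energy of the second kind.

\section{Free Energies: Curvature and Multipliers}\label{secres}
Let $\nu=\chi'/D=d\ln\chi/d\mu$. We define the \emph{curvature of the mobility}, $\kappa(\rho,\theta)$, by
\begin{equation}\label{kappa}
 \frac{\chi(\rho)-\chi(\theta)}{u(\rho)-u(\theta)}
 =\nu(\theta)+\kappa(\rho,\theta)\,(\rho-\theta),
\end{equation}
with the continuous extension $\kappa(\theta,\theta)=\nu'(\theta)/2$. For constant $D$, it is a weighted average of $\chi''/(2D)$. We denote its infimum and supremum over $I\times[\rho_0,\rho_1]$ by $\kappa_-$ and $\kappa_+$. They are finite, for example, whenever $\chi$ is bounded.

We next allow the multiplier to fluctuate. Put $w(g)=g(g-E)$ and
\begin{equation}
 \begin{array}{lll}
 V=(\max\{0,E\},\infty),\quad&\sigma=+1,\quad&\text{if }E<\Delta\mu,\\[2pt]
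 V=(0,E),&\sigma=-1,&\text{if }E>\Delta\mu,
 \end{array}
\end{equation}
so that $\sigma$ is the sign of $w$ on $V$. A multiplier $\varphi$ is \emph{admissible} if it is Lipschitz continuous, has the boundary values $\mu_0$, $\mu_1$, and has its slope in a compact subset of $V$. Then $\rho_0\le\theta\le\rho_1$. The field $\bar\mu$ is admissible because $\bar\mu_x$ avoids the zeros of $w$ and has the mean value $\Delta\mu\in V$.

With any function $\gamma$ on $V$ satisfying $\gamma''=1/w$, we set
\begin{align}
 J(\varphi)&=\int_0^1\left[\gamma(\varphi_x)-\gamma(\bar\mu_x)
 -\ln\frac{\chi(\theta)}{\chi(\bar\rho)}\right]dx,\label{J}\\
 G_k(\rho,\varphi)&=F(\rho|\varphi)+\frac1k\,J(\varphi).\label{G}
\end{align}
One may take $\gamma(g)=[(g-E)\ln|g-E|-g\ln g]/E$, or $\gamma(g)=-\ln g$ for $E=0$. Eliminating the admissible multiplier, we obtain the functionals
\begin{equation}\label{Fk}
 \F_k(\rho)=\begin{cases}
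 \inf_\varphi G_k(\rho,\varphi)&\text{if }\sigma k>0,\\
 F(\rho|\bar\mu)&\text{if }k=0,\\
 \sup_\varphi G_k(\rho,\varphi)&\text{if }\sigma k<0.
 \end{cases}
\end{equation}
In contrast to Eq.~(\ref{QP}), these are static variational problems for a function of one variable.

\begin{theorem}\label{thmain}
For every profile $\rho$ and every real $k$,
\begin{align}
 \F(\rho)\ge\F_k(\rho)\quad&\text{if }\sigma\kappa\le\sigma k\text{ on }I\times[\rho_0,\rho_1],\label{lower}\\
 \F(\rho)\le\F_k(\rho)\quad&\text{if }\sigma\kappa\ge\sigma k\text{ on }I\times[\rho_0,\rho_1].\label{upper}
\end{align}
For finite $\kappa_\pm$ and $E<\Delta\mu$, we therefore have
\begin{equation}\label{sandwich}
 \F_{\kappa_+}(\rho)\le\F(\rho)\le\F_{\kappa_-}(\rho),
\end{equation}
and the inequalities are reversed for $E>\Delta\mu$. In both cases, $\F(\rho)=\F_k(\rho)$ for some $k\in[\kappa_-,\kappa_+]$ depending on $\rho$.
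\end{theorem}

The form of these functionals is taken from the solvable models. For the exclusion process, $\kappa=-1$, and $\F_{-1}$ is the functional of \cite{DLS,ED,B10}. Equation (\ref{kappa}) with a \emph{constant} $\kappa$ is the solvability condition in the last section of \cite{BGL}, where the trial functional (\ref{G}) is used for $E=0$. The point of Theorem~\ref{thmain} is that these functionals control $\F$ from both sides when the solvability condition fails.

We first verify that $\F_k(\rho)$ is continuous in $k$. Take $\varphi$ as the integration variable and put $\ell=dx/d\varphi$, so that $\int\ell\,d\varphi=1$. Then
\[
 J=\int_{\mu_0}^{\mu_1}[h(\ell)-h(\bar\ell)]\,d\varphi,\qquad
 h(\ell)=\ell\,[\gamma(1/\ell)-\ln\chi(\theta)],
\]
where $\bar\ell$ belongs to the steady state. With $g=1/\ell$, we find $h''=g^3/w(g)$ and $h'=-\ln|\chi(\theta)(g-E)|+{\rm const}$. Thus $\sigma h$ is strictly convex, $h'(\bar\ell)$ does not depend on $\varphi$, and
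\[
 \sigma J=\int_{\mu_0}^{\mu_1}\sigma\,h(\ell|\bar\ell)\,d\varphi\ge0 .
\]
If $J\to0$, then $\ell\to\bar\ell$ in measure, hence in $L^1$ by Scheff\'e's lemma, and so $\varphi\to\bar\mu$ uniformly.

For a given profile, $F(\rho|\varphi)$ is bounded. On each half-line of $k$, the value $\F_k(\rho)$ is therefore a finite convex or concave function of $1/k$, and hence continuous. For $k\to0$, nearly optimal multipliers have $J=O(k)$, which gives continuity at zero. The last statement of the theorem and the case $k=0$ now follow from Eqs.~(\ref{lower}) and (\ref{upper}) for $k\ne0$, to which we turn.

\section{Comparison of the Free Energies}\label{secproof}
The extremum in Eq.~(\ref{Fk}) need not be unique, so that we cannot simply insert $\F_k$ into the Hamilton-Jacobi equation. Instead, we give the multiplier a dynamics of its own.

\subsection{Balance Equation for the Action}
Consider a path and a time-dependent admissible multiplier with $\varphi_t,\varphi_{xx}\in L^2$ and with slopes in a fixed compact subset of $V$. We write $w=w(\varphi_x)$, $\kappa=\kappa(\rho,\theta)$, and
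\begin{gather}
 p=\mu(\rho)-\varphi,\qquad q=u(\rho)-u(\theta),\qquad
 r=\rho-\theta+\frac1k\left[\frac{\varphi_{xx}}{w}+\nu(\theta)\right],\label{pqr}\\
 j^\varphi=j^\circ+2\chi(\rho)p_x=u(\rho)_x-\chi(\rho)(2\varphi_x-E).\label{jphi}
\end{gather}
The substitution $p=\mu-\varphi$ is the one used in \cite{B02,B10,SS}. Both $p$ and $q$ vanish on the boundary, and $q(\rho-\theta)\ge0$.

Completing the square gives
\begin{equation}\label{square}
 \frac{(j-j^\circ)^2}{4\chi(\rho)}=\frac{(j-j^\varphi)^2}{4\chi(\rho)}
 +p_xj+\chi(\rho)p_x(\varphi_x-E).
\end{equation}
Since $u(\theta)_x=\chi(\theta)\varphi_x$, we have $\chi(\rho)p_x=q_x-[\chi(\rho)-\chi(\theta)]\varphi_x$. An integration by parts and Eq.~(\ref{kappa}) lead to
\begin{align}
 \int_0^1\chi(\rho)p_x(\varphi_x-E)\,dx
 &=-\int_0^1\big\{q\,\varphi_{xx}+[\chi(\rho)-\chi(\theta)]\,w\big\}dx\label{parts}\\
 &=-\int_0^1 wq\,\big[kr+(\kappa-k)(\rho-\theta)\big]dx.\nonumber
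\end{align}
The chain rule, justified by mollification in time, yields
\begin{equation}\label{chain}
 \frac{dF}{dt}=\int_0^1[p_xj-(\rho-\theta)\varphi_t]\,dx,\qquad
 \frac{dJ}{dt}=-\int_0^1\left[\frac{\varphi_{xx}}{w}+\nu(\theta)\right]\varphi_t\,dx .
\end{equation}
Hence $dG_k/dt=\int(p_xj-r\varphi_t)\,dx$. On any time interval $[t_0,t_1]$, we obtain
\begin{align}
 \A=G_k\Big|_{t_0}^{t_1}+\iint\bigg[&\frac{(j-j^\varphi)^2}{4\chi(\rho)}
 +(k-\kappa)\,w\,q\,(\rho-\theta)\nonumber\\
 &+r\,(\varphi_t-kwq)\bigg]dx\,dt.\label{balance}
\end{align}

The second term of the integrand has the sign of $\sigma(k-\kappa)$. The third term becomes $\lambda kwr^2$ if we impose $\varphi_t=kw(q+\lambda r)$ with a constant $\lambda\ne0$. Written out, this condition reads
\begin{equation}\label{phieq}
 \varphi_t=\lambda\,[\varphi_{xx}+c\,w(\varphi_x)],\qquad
 c=\nu(\theta)+k(\rho-\theta)+\frac{kq}{\lambda}.
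\end{equation}
It is to be solved forward in time for $\lambda>0$ and backward for $\lambda<0$. The choice of the direction thus gives us either sign of the third term.

\subsection{Uniform Estimates}\label{secest}
We need bounds that do not depend on the length of the time interval. They follow from Kruzhkov's method of comparing a solution at two positions \cite{Kr,AC}. For the existence and regularity of solutions of uniformly parabolic equations, we rely on \cite{LSU}. In the following lemmas, $L^2$ refers to $[0,S]\times[0,1]$, and the boundary values are those of the reservoirs.

\begin{lemma}\label{lemphi}
For $C>0$ and an admissible $\varphi^*$, there is a compact interval $V_0\subset V$ with the following property. For every $S>0$ and every measurable $c$ with $|c|\le C$, the problem
\[
 \varphi_s=\varphi_{xx}+c\,w(\varphi_x),\qquad\varphi(0)=\varphi^*,
\]
has a solution with $\varphi_x\in V_0$. For fixed $S$, the derivatives $\varphi_s$, $\varphi_{xx}$ are uniformly bounded in $L^2$, and $\varphi,\varphi_x\in L^2$ depend continuously on $c\in L^2$.
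\end{lemma}

\noindent\emph{Proof.}
Let the slopes of $\varphi^*$ lie in $[g_1,g_2]\subset V$. This interval contains $\Delta\mu$. On $[0,2]$, solve $g'=-(C+1)|w(g)|$ with $g(0)\in V$, and put $\omega(z)=\int_0^zg$. The solution remains in $V$ because the lower end of $V$ is a zero of $w$.

If $g(0)$ is close enough to the upper end of $V$, then $\omega(z)\ge g_2z$ on $[0,2]$. For $V=(0,E)$, this holds because $E$ is a fixed point of the equation. For unbounded $V$, the divergence of $\int^\infty g\,dg/w(g)$ implies that the increasing function $\omega$ exceeds $2g_2$ before $g$ drops to $g_2$. Similarly, let $\tilde g'=(C+1)|w(\tilde g)|$, with $\tilde g(0)$ so close to the lower end of $V$ that $\tilde g\le g_1$ on $[0,2]$. We choose $V_0=[\tilde g(0),g(0)]$.

In the equation for $\varphi$, multiply $w$ by a smooth compactly supported cutoff with values in $[0,1]$ that equals one on $V_0$. The result is a heat equation with a bounded Lipschitz nonlinearity. It has a unique solution, with the stated $L^2$ bounds. The difference of two solutions satisfies
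\[
 \tfrac12\tfrac{d}{ds}\|\delta\varphi\|^2+\|\delta\varphi_x\|^2
 \le{\rm const}\,(\|\delta\varphi_x\|+\|\delta c\|)\,\|\delta\varphi\|
\]
in the spatial $L^2$ norm, which gives the continuous dependence. It remains to show $\varphi_x\in V_0$, and by approximation we may take $c$ smooth and compactly supported in the open rectangle.

Extend $\varphi-\mu_0-x\Delta\mu$ and $c$ as odd functions of period two. Then $\varphi$ solves the equation on the whole line and is smooth for $s>0$. On $0\le x-y\le2$, consider
\[
 Z=\varphi(s,x)-\varphi(s,y)-\omega(x-y).
\]
This function is periodic under joint shifts of $x$ and $y$. It is nonpositive for $s=0$, for $x=y$, and for $x-y=2$. At a positive maximum, we would have $Z_s\ge0$, $\varphi_x(x)=\varphi_x(y)=g$, $\varphi_{xx}(x)\le g'$, and $\varphi_{xx}(y)\ge-g'$, with $g$ evaluated at $x-y$. The equation then gives the contradiction
\[
 Z_s\le2g'+2C|w(g)|=-2|w(g)|<0 .
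\]
Thus $Z\le0$, and $y\to x$ yields $\varphi_x\le g(0)$. The same argument for $\int_0^{x-y}\tilde g-\varphi(s,x)+\varphi(s,y)$ yields $\varphi_x\ge\tilde g(0)$. \qed

\begin{lemma}\label{lemrho}
For $K>0$ and a profile $\rho^*$, there is a compact interval $I_0\subset I$ with the following property. For every $S>0$ and every measurable $b$ with $|b|\le K$, the problem
\[
 \rho_s=[u(\rho)_x-\chi(\rho)\,b]_x,\qquad\rho(0)=\rho^*,
\]
has a weak solution with values in $I_0$ and $\rho-\bar\rho\in L^2(ds;H_0^1)$. For fixed $S$, these solutions form a relatively compact subset of $L^2$ and depend continuously on $b\in L^2$.
\end{lemma}

\noindent\emph{Proof.}
Let $M$ bound $|\mu(\rho^*)|$, $|\mu_0|$ and $|\mu_1|$, and set $I_0=\{\rho:|\mu(\rho)|\le M+K+2\}$. Extend $D$ and $\chi$ from $I_0$ to smooth positive functions on the real line that are constant outside a bounded set. The modified equation is uniformly parabolic and has a weak solution. The energy estimate bounds $\rho$ in $L^2(ds;H^1)$ and $\rho_s$ in $L^2(ds;H^{-1})$, so that compactness follows from the Aubin-Lions lemma.

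For two solutions, let $-\psi_{xx}=\delta\rho$ with $\psi=0$ on the boundary. Then
\[
 \tfrac12\tfrac{d}{ds}\|\psi_x\|^2+\int_0^1\delta u\,\delta\rho\,dx=\int_0^1\delta(\chi b)\,\psi_x\,dx .
\]
Gronwall's lemma gives uniqueness and continuous dependence on $b$ and $\rho^*$. To bound the range, we may hence take $b$ smooth and compactly supported, and $\rho^*$ smooth and equal to the reservoir values near the end points. The solution is then classical.

Define $\xi$ on $[0,1]$ by $\mu(\xi(z))=M+1+(K+1)(1-z)$, so that $D(\xi)\xi'=-(K+1)\chi(\xi)$. On $0\le y\le x\le1$, consider
\[
 Z=\int_y^x\rho(s,z)\,dz-\int_0^{x-y}\xi(z)\,dz .
\]
It is nonpositive for $s=0$ and for $x=y$. A positive maximum cannot occur at $x=1$, where $Z_x=\rho_1-\xi<0$, or at $y=0$, where $Z_y=\xi-\rho_0>0$. At any other positive maximum, we would have $Z_s\ge0$, $\rho(x)=\rho(y)=\xi$, $\rho_x(x)\le\xi'$, and $\rho_x(y)\ge-\xi'$, with $\xi$ evaluated at $x-y$. This is impossible because
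\[
 Z_s=\big[D\rho_x-\chi b\big]_y^x\le2D(\xi)\xi'+2K\chi(\xi)=-2\chi(\xi)<0 .
\]
Thus $\rho\le\xi(0)$, that is, $\mu(\rho)\le M+K+2$. Reversing the signs of $\mu(\xi)$ and $Z$ gives the lower bound. \qed

\medskip
We can now solve Eq.~(\ref{phieq}) on $[-T,0]$. An admissible datum $\varphi^*$ is prescribed at $t=-T$ if $\lambda>0$, and at $t=0$ if $\lambda<0$. We need two situations:
\begin{itemize}
\item[(a)] the path is given;
\item[(b)] only the profile at $t=0$ is given, and the path must satisfy $j=j^\varphi$.
\end{itemize}
The order in which the constants are chosen is important. We begin with
\[
 C=\max_{[\rho_0,\rho_1]}|\nu|+|k|(\rho_{\rm c}+1).
\]
Lemma~\ref{lemphi} provides $V_0$, which is independent of $\lambda$ because $\lambda$ only rescales time. In situation (b), Lemma~\ref{lemrho} with $s=-t$, $b=2\varphi_x-E$ and $K=\max_{g\in V_0}|2g-E|$ then provides $I_0$. In situation (a), we let $I_0$ contain the range of the path. Finally, we fix $|\lambda|$ larger than the maximum of $|q|$ on $I_0\times[\rho_0,\rho_1]$.

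Given any $c$ with $|c|\le C$, we determine $\varphi$, then $\rho$ in situation (b), and then a new $c$ from the second part of Eq.~(\ref{phieq}). The new function again satisfies $|c|\le C$. By the lemmas, this is a continuous map of a closed convex subset of $L^2$ into a relatively compact subset of itself. Schauder's theorem gives a fixed point. In both situations, and for either sign of $\lambda$, Eq.~(\ref{phieq}) therefore has a solution, and \emph{$V_0$, $I_0$ and $\lambda$ do not depend on $T$}. In particular, $G_k$ is bounded uniformly in $T$.

\subsection{From Paths to Multipliers: Lower Bound}
Assume $\sigma\kappa\le\sigma k$, and take any path from $\bar\rho$ that reaches the profile $\rho$ at $t=0$. We choose the sign of $\lambda$ such that $\lambda\sigma k>0$. All three terms of the integrand in Eq.~(\ref{balance}) are then nonnegative.

If $\sigma k>0$, we solve Eq.~(\ref{phieq}) forward from $\varphi^*=\bar\mu$. Since $G_k(\bar\rho,\bar\mu)=0$, we obtain $\A\ge G_k(\rho,\varphi(0))\ge\F_k(\rho)$.

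If $\sigma k<0$, we extend the path to $[-T,0]$ by letting it rest initially in the steady state, at no cost. We solve Eq.~(\ref{phieq}) backward from an arbitrary admissible $\varphi^*$. For every $t$ in the resting period,
\begin{equation}\label{rest}
 \A\ge G_k(\rho,\varphi^*)-G_k(\bar\rho,\varphi(t)).
\end{equation}
During this period, the first term of the integrand in Eq.~(\ref{balance}) equals $\chi(\bar\rho)(\bar\mu_x-\varphi_x)^2$. Its integral is bounded uniformly in $T$ because $G_k$ is bounded. There is hence a time at which $\|\varphi_x-\bar\mu_x\|^2=O(1/T)$. At this time, the last term in Eq.~(\ref{rest}) tends to zero for $T\to\infty$. Taking the supremum over $\varphi^*$, we again find $\A\ge\F_k(\rho)$.

The infimum over paths proves Eq.~(\ref{lower}).

\subsection{From Multipliers to Paths: Upper Bound}
Assume $\sigma\kappa\ge\sigma k$. We use situation (b) with the final profile $\rho$ and with $\lambda\sigma k<0$. If $\sigma k>0$, the multiplier runs backward from an arbitrary admissible $\varphi^*$. If $\sigma k<0$, it runs forward from $\bar\mu$. Since $j=j^\varphi$, the action density is $\chi(\rho)p_x^2$, and Eq.~(\ref{balance}) gives
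\begin{equation}\label{diss}
 \int_{t_0}^0\!\int_0^1\big[\chi(\rho)p_x^2+|\lambda kw|\,r^2\big]dx\,dt
 \le G_k\Big|_{t_0}^{0}
\end{equation}
for all $t_0\in[-T,0]$. The right-hand side is bounded, and the weights on the left are bounded away from zero, uniformly in $T$. We can therefore select a time $t_T$ at which $p\in H^1_0$ and $\|p_x\|^2+\|r\|^2=O(1/T)$.

At this time, $\rho-\theta\to0$ in $L^2$ for $T\to\infty$. By Eq.~(\ref{pqr}),
\[
 \frac{[\chi(\theta)(\varphi_x-E)]_x}{\chi(\theta)}
 =\varphi_{xx}+\nu(\theta)w=kw\,(r-\rho+\theta)\to0\quad\text{in }L^2 .
\]
The functions $\varphi(t_T)$ are thus bounded in $H^2$, and each of their limit points in $C^1$ is a steady state. By uniqueness, $\varphi(t_T)\to\bar\mu$ in $C^1$. From $\mu(\rho)=\varphi+p$, we conclude that $\rho(t_T)\to\bar\rho$ in $H^1$ and that $G_k\to0$ at $t_T$.

We connect $\bar\rho$ to $\rho(t_T)$ by linear interpolation in unit time, with the flux $\bar\jmath-\int_0^x[\rho(t_T)-\bar\rho]$. By the convergence in $H^1$, the action of this piece tends to zero. Continuing with the path on $[t_T,0]$ and using Eq.~(\ref{diss}), we arrive at
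\[
 \F(\rho)\le G_k(\rho,\varphi(0))+o(1).
\]
For $\sigma k<0$, the first term is at most $\F_k(\rho)$ by definition. For $\sigma k>0$, we have $\varphi(0)=\varphi^*$, and we take the infimum over $\varphi^*$ after letting $T\to\infty$. This proves Eq.~(\ref{upper}) and completes the proof of Theorem~\ref{thmain}.

\section{Examples}\label{secex}
\subsection{Solvable Models and the Sign of the Correction}
If $\kappa$ is constant on $I\times I$, the bounds coincide. Multiplying Eq.~(\ref{kappa}) by $q$, differentiating with respect to $\theta$, and using $\nu'=2\kappa$, we then find $\kappa\,[q-D(\theta)(\rho-\theta)]=0$. Hence either $\kappa=0$ and $\chi'/D$ is constant, or $D$ is constant and $\chi$ is quadratic. These are the two solvable classes of \cite{BGL,SS}. In particular, neither constant in Eq.~(\ref{sandwich}) can be improved in general.

The left-hand side of Eq.~(\ref{kappa}) is the average of $\nu$ between $\theta$ and $\rho$ with the weight $D$. If $\ln\chi$ is a concave function of $\mu$, we thus have $\kappa\le0$. Theorem~\ref{thmain} with $k=0$ then gives $\F(\rho)\ge F(\rho|\bar\mu)$ for $E<\Delta\mu$, as is known for the exclusion process \cite{DLS,B03}. The inequality is reversed by passing to a convex $\ln\chi$, or by passing to $E>\Delta\mu$.

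\subsection{Uniform Fluctuations}
For $E=0$, the function $u(\bar\rho)$ is linear in $x$. Writing $\theta(x)=\bar\rho(X(x))$ with an increasing bi-Lipschitz map $X$ of $[0,1]$ onto itself, we obtain
\begin{equation}
 G_k=\int_0^1\Big[f\big(\rho(x)\big|\bar\rho(X(x))\big)-\frac1k\ln X_x\Big]dx .
\end{equation}
The fluctuating multiplier simply distorts the steady profile in space. For a uniform profile $\rho$, Jensen's inequality gives
\[
 kG_k=-\int_0^1\ln\big[e^{-kf(\rho|\bar\rho(X))}X_x\big]dx
 \ge-\ln\int_0^1e^{-kf(\rho|\bar\rho(X))}dX,
\]
with equality for the map $X$ that makes the square bracket constant. Therefore
\begin{equation}\label{uniform}
 \F_k(\rho)=-\frac1k\ln\int_0^1e^{-kf(\rho|\bar\rho(x))}\,dx .
\end{equation}
The spatial average of the local free energy is replaced by an exponential average.

\subsection{Brownian Hard Rods}
For Brownian hard spheres in one dimension, with the packing fraction $\rho$, we have
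\[
 f=\rho\ln\frac{\rho}{1-\rho}-\rho,\qquad\chi=\rho,\qquad
 D=\frac1{(1-\rho)^2},\qquad u=\frac{\rho}{1-\rho},
\]
where $u$ is the pressure. The left-hand side of Eq.~(\ref{kappa}) equals $(1-\rho)(1-\theta)$, and $\nu(\theta)=(1-\theta)^2$. The curvature $\kappa=\theta-1$ is thus independent of $\rho$. For $E<\Delta\mu$ and all profiles,
\begin{equation}\label{rods}
 \F_{\rho_1-1}(\rho)\le\F(\rho)\le\F_{\rho_0-1}(\rho).
\end{equation}
However large the fluctuation, the coupling constant is known to within $\rho_1-\rho_0$.

As an illustration, consider the cost of emptying the system at $E=0$. For $\rho\to0$, we have $f(\rho|\theta)\to u(\theta)$. With the reservoir pressures $u_0$ and $u_1$, Eq.~(\ref{uniform}) becomes
\[
 \F_k\to\frac{u_0+u_1}2+\frac1{|k|}\ln\frac{\sinh z}{z},\qquad z=\frac{|k|(u_1-u_0)}2 .
\]
For $\rho_0=1/3$ and $\rho_1=2/3$, which corresponds to a pressure ratio of four, the cost lies between $1.281$ and $1.312$. The canonical ensemble gives $5/4$.

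\subsection{Long Range Correlations}
The same curvature appears in the Gaussian theory of \cite{O}. Let $E=0$ and $\bar D=D(\bar\rho)$, and write the covariance as $\delta(x-y)/f''(\bar\rho)+C(x,y)$. The stationary moment equation \cite{O,B09} reads
\[
 -[\bar D(x)C]_{xx}-[\bar D(y)C]_{yy}=\chi(\bar\rho)_{xx}\,\delta(x-y)
 =\frac{2\bar\jmath^{\,2}\kappa(\bar\rho,\bar\rho)}{\bar D}\,\delta(x-y),
\]
with $C=0$ on the boundary. If $\kappa$ is replaced by a constant $k$, the symmetric solution is $k\bar\jmath^{\,2}y(1-x)/[\bar D(x)\bar D(y)]$ for $y<x$. The equation for $\bar D(x)\bar D(y)C$ is elliptic, in divergence form, and has no lower-order terms. The maximum principle hence yields
\begin{equation}
 \kappa_-\le\frac{\bar D(x)\bar D(y)\,C(x,y)}{\bar\jmath^{\,2}\,y(1-x)}\le\kappa_+
 \qquad(0<y<x<1).
\end{equation}
For $\kappa_\pm=-1$, this is the correlation function of the exclusion process recovered in \cite{O}.

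\section{Time-Dependent and Flow-Driven Systems}\label{secflow}
For constant diffusivity, the dynamics of the multiplier can be chosen such that nothing is lost in the inequalities, and the restriction to one dimension disappears.

Let $\Lambda\subset\mathbb R^d$ be a bounded domain with smooth boundary, and let $D=1$, so that $f''=1/\chi$. Now $I$ may be any open interval. We assume that $\chi$ is smooth and positive on $I$, tends to zero at finite end points, and is either convex, or concave and Lipschitz continuous. The medium is stirred by a prescribed smooth divergence-free velocity field $\bm v$, so that $\bm j^\circ=-\nabla\rho+\rho\bm v$.

A smooth function $\varphi^0$ on $[0,T]\times\bar\Lambda$ with values in $\mu(I)$ specifies the chemical potentials of the reservoirs and the initial canonical ensemble. Paths and their action are defined as before, with these boundary values. The free energy of the second kind at time $T$ is
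\begin{equation}
 \F^T(\rho)=\inf\big\{F(\rho(0)|\varphi^0(0))+\A:\ \text{paths on $[0,T]$ ending at $\rho$}\big\}.
\end{equation}
For a measurable field $\eta(t,\bm x)$ with values in a compact subset of $I$, let $\varphi$ solve
\begin{equation}\label{hidden}
 \varphi_t+\bm v\cdot\nabla\varphi=\nabla^2\varphi+\chi'(\eta)\,|\nabla\varphi|^2
\end{equation}
with the initial and boundary values $\varphi^0$. For $\eta=\theta$, this is the equation for the averages, $\theta_t+\bm v\cdot\nabla\theta=\nabla^2\theta$. Other choices of $\eta$ describe fluctuations of the multiplier.

\begin{theorem}\label{thflow}
For every profile $\rho$,
\begin{equation}\label{exact}
 \F^T(\rho)=\mathop{\rm ext}_\eta\left\{F(\rho|\varphi(T))
 +\int_0^T\!\!\int_\Lambda\chi(\theta|\eta)\,|\nabla\varphi|^2\,d^dx\,dt\right\},
\end{equation}
where {\rm ext} is the infimum for convex $\chi$ and the supremum for concave $\chi$.
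\end{theorem}

\noindent\emph{Proof.}
We use two standard facts from \cite[Chaps.~III--V]{LSU}. First, Eq.~(\ref{hidden}) with any bounded measurable $c$ in place of $\chi'(\eta)$ has a unique solution with $\varphi_t$ and all second spatial derivatives in every $L^m$, $m<\infty$. It stays in the range of $\varphi^0$, and these norms, as well as $\sup|\nabla\varphi|$, are bounded in terms of $\sup|c|$ and the data. Second, weak subsolutions of linear uniformly parabolic equations in divergence form with bounded coefficients and data are bounded above in terms of those bounds.

Suppose first that $\chi$ is Lipschitz continuous, and extend it by zero outside $I$. With $\bm j^\varphi=\nabla\rho+\rho\bm v-2\chi(\rho)\nabla\varphi$ and $s=T-t$, the equation $\rho_s=\nabla\cdot\bm j^\varphi$ has a unique weak solution starting from the given profile. It is bounded by the second fact.

The solution also stays away from any finite end point of $I$. Let $z$ be its signed distance from that point. Testing with the negative part of $z$ gives $z\ge0$. The function $\zeta=-\ln(z+\epsilon)$ then satisfies
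\[
 \zeta_s\le\nabla^2\zeta+\bm v\cdot\nabla\zeta+\nabla\cdot\bm b+\tfrac14|\bm b|^2,
 \qquad \bm b=\pm\frac{2\chi(\rho)\nabla\varphi}{z+\epsilon}.
\]
As $\bm b$ is bounded uniformly in $\epsilon$, so is $\zeta$ from above. We thus obtain a path with $\bm j=\bm j^\varphi$, whose values lie in a compact subset of $I$ determined by $\sup|c|$ and the data.

The calculations in Eqs.~(\ref{square}) and (\ref{parts}), and the first part of Eq.~(\ref{chain}), hold in any dimension. The flow adds the term $-\int\rho\,\bm v\cdot\nabla p$. With the pressure $P=\rho\mu-f$, we have $\rho\nabla p=\nabla[P(\rho)-P(\theta)]-(\rho-\theta)\nabla\varphi$, so that this term equals $\int(\rho-\theta)\,\bm v\cdot\nabla\varphi$. We insert Eq.~(\ref{hidden}) and use
\[
 (\rho-\theta)\chi'(\eta)-\chi(\rho)+\chi(\theta)=\chi(\theta|\eta)-\chi(\rho|\eta).
\]
Denoting the curly bracket in Eq.~(\ref{exact}) by $B(\eta)$, we find for every path and every $\eta$
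\begin{equation}\label{balance2}
 F(\rho(0)|\varphi^0(0))+\A=B(\eta)
 +\iint\left[\frac{|\bm j-\bm j^\varphi|^2}{4\chi(\rho)}-\chi(\rho|\eta)\,|\nabla\varphi|^2\right].
\end{equation}

For convex $\chi$, we have $\chi(\rho|\eta)\ge0$. Given a path, we choose $\eta$ equal to its density and obtain $\F^T\ge\inf B$. Given $\eta$, we choose the path with $\bm j=\bm j^\varphi$ and obtain $\F^T\le B(\eta)$. Only the second step needs Lipschitz continuity. If it fails, we continue $\chi$ along its tangents outside a large interval containing the values of $\eta$, $\theta$ and the final profile, on each side on which $\chi'$ is unbounded. This gives a positive, convex and Lipschitz continuous $\tilde\chi\le\chi$. Passing to $\tilde\chi$ and $\tilde f''=1/\tilde\chi$ leaves $B(\eta)$ unchanged and can only increase $\A$ and $F$. The inequality for $\tilde\chi$ hence implies the one for $\chi$.

For concave $\chi$, the integral in Eq.~(\ref{balance2}) is nonnegative, so that $\F^T\ge\sup B$. For the converse, consider the map $c\mapsto\varphi\mapsto\rho\mapsto\chi'(\rho)$ on the set $|c|\le\sup|\chi'|$, where $\rho$ is the path with $\bm j=\bm j^\varphi$. Given the above bounds on $\nabla\varphi$ and $\rho$, the energy estimates of Sec.~\ref{secest}, which hold in any dimension, show that this map is continuous and compact in $L^2$. At a Schauder fixed point, we have both $\eta=\rho$ and $\bm j=\bm j^\varphi$. The integral in Eq.~(\ref{balance2}) vanishes, and $\F^T\le\sup B$ follows. \qed

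\medskip
Since $F(\rho|\varphi)-\int f(\rho)$ is affine in $\rho$, the difference $\F^T(\rho)-\int f(\rho)$ is concave for convex mobility and convex for concave mobility. In the first case, Eq.~(\ref{exact}) has the form of the rate function of a mixture of generalized canonical ensembles. The idea of such a hidden temperature goes back to \cite{BGL,B07}. It has been established microscopically, on general graphs, for particular models with quadratic mobility \cite{DFG,GRT}. At the macroscopic level, Theorem~\ref{thflow} extends it to general convex mobilities and identifies the cost of a history of the hidden field.

\section{Summary and Discussion}\label{secsum}
We have extended the comparison of \cite{O} from the Gaussian fluctuations of the exclusion process to fluctuations of any size in general one-dimensional diffusive systems. The local free energy remains the basic ingredient, provided that its Lagrange multiplier is allowed to fluctuate. The reservoirs determine the range of the multiplier, and the curvature of the mobility determines how strongly it couples to the density. If either the range or the curvature vanishes, the two free energies coincide.

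Some limitations should be kept in mind. For nonconstant curvature, Theorem~\ref{thmain} locates the coupling constant in an interval but does not determine it. Our proof of the upper bound uses a finite maximum density, whereas the proof of the lower bound needs only the bounded range of each path. Theorem~\ref{thflow} is exact, but it concerns finite times, requires a constant diffusivity, and retains a variational problem over histories. Finally, all results are statements about the action (\ref{action}); its derivation from a microscopic model is a separate problem. A natural next step is to look for a tensorial counterpart of the curvature for coupled mass and heat transport.

\end{document}
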